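\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathcal{R}}
\DeclareMathOperator*{\argmax}{arg\,max}

\begin{document}

\title{When Is Deferred Acceptance Optimal?\\ Arbitrary Capacities, General Tie-Breaking,\\ and a Tight Bound on the Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Echenique and Pereyra (2026) characterize when deferred acceptance (DA) maximizes a planner's objective among incentive-compatible assignments. They assume multiple tie-breaking and interior cutoffs, and the latter requires a shortage of seats. We drop both assumptions. For arbitrary capacities and planner payoffs, and for a class of lotteries that includes single and multiple tie-breaking, we give an explicit condition that holds if and only if DA is optimal for every cardinal representation of preferences. With enough seats, the condition says that DA would be optimal even without incentive constraints. The representation is irrelevant for all objectives exactly when no two types receive the same lottery. We also measure the loss. If seats are short, payoffs are aligned with utilities, and DA misses the first best by $\Delta$, then an incentive-compatible assignment gains at least a multiple of $\Delta/\log(4/\Delta)$. The number of schools does not enter the bound, which is tight up to an absolute constant.
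\end{abstract}

\section{Introduction}

We ask when a school district that cares about which students fill its seats can do no better than deferred acceptance (DA) with random priorities. The district may, for instance, count first-choice assignments or maximize student welfare. It can use any mechanism under which students are willing to report their preferences.

\citet{EP}, henceforth EP, pose this problem in a continuum economy where each preference ordering has a known utility representation, or \emph{cardinalization}. Their main theorem concerns multiple tie-breaking (MTB). It says that, if all cutoffs are interior, DA is optimal exactly when the planner's payoff from a seat does not depend on the type of its occupant. The proof uses the fact that every incentive constraint is slack.

Cutoffs are interior only when there are fewer seats than students. If the district can seat everybody, or uses single tie-breaking (STB), then different reports can lead to the same lottery and incentive constraints can bind. EP point out both obstacles. Their theorem also leaves open how much the planner loses by using DA.

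\textit{Our first result characterizes when DA is optimal for every cardinalization, with no restriction on capacities, preferences, or planner payoffs.} It covers STB, MTB, and correlated lotteries between the two. The condition is that DA be first best, that is, optimal in the problem without incentive constraints. There is one exception: for students who get either their first choice or nothing, an explicit weaker requirement applies. If no two types receive the same lottery, the condition is also necessary for each single cardinalization, and this contains the theorem of EP. If two types do receive the same lottery, then there are objectives for which the answer depends on the cardinalization. So a criterion that ignores utilities cannot be extended to any such economy without restricting the objective.

For rank-based objectives such a criterion is often available. Suppose that there are enough seats, all orderings are represented, and the planner's payoff is a strictly decreasing function of rank. Then, whatever the cardinalization, DA-MTB is optimal if and only if at most one school has a positive cutoff. The same holds for the other lotteries when a single school has the highest cutoff.

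\textit{We next give a tight bound on the planner's loss.} Suppose that seats are short and that the planner prefers to give each seat to a student who values it more. If DA-STB or DA-MTB misses the first best by $\Delta>0$, then some exactly incentive-compatible assignment improves on it by at least
\[
\frac{\kappa\,\Delta}{5\log_2(4/\Delta)}.
\]
Here $\kappa$ is the product of the seat shortage, the smallest number of seats per first-choice applicant, and the smallest utility gap between a first and a second choice. The numbers of schools and types do not appear. Neither the logarithm nor the linear dependence on $\kappa$ can be improved.

Finally, in the setting of EP, we show that a planner with a rank-based objective needs neither cardinal information nor report-dependent priorities to improve on DA-MTB. One change in the joint distribution of lottery numbers serves all such planners at once.

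Section~\ref{sec:lit} discusses earlier work, and Sections~\ref{sec:model} and~\ref{sec:da} set out the model. The characterization is in Section~\ref{sec:main}. Section~\ref{sec:fixed} treats a single cardinalization, Section~\ref{sec:loss} bounds the loss, and Section~\ref{sec:impl} constructs the improving lottery. Section~\ref{sec:end} describes what remains open. Proofs are in the Appendix.

\section{Literature Review}\label{sec:lit}

DA is due to \citet{GS}, and its use in school choice to \citet{AS}. We rely on the cutoff description of \citet{AL}. The closest paper is EP, from which we take the model, the question, and the idea of perturbing DA where incentive constraints are slack. Our Lemmas~\ref{lem:slack} and~\ref{lem:pool} adapt that idea. The new work concerns the constraints that bind and the size of the feasible perturbation. For two schools, EP also compute optimal cutoff adjustments under STB and MTB. \citet{Eguchi} proves that rank-dependent priorities cannot change the DA outcome if one requires strategy-proofness, rank monotonicity, and stability. Like EP, we impose no stability constraint.

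A second line of work compares lotteries. \citet{ACY} study the ex ante efficiency of DA-STB and DA-MTB in a continuum economy. \citet{AN} and \citet{Arnosti} compare rank distributions, and \citet{CLP} allow intermediate degrees of correlation. Our benchmark is instead the best incentive-compatible assignment for a given objective. Optimal mechanisms without money in continuum economies are studied, under other assumptions, by \citet{AShi}, \citet{HKT}, and \citet{Tokarski}.

We borrow several techniques. Trade in probability shares goes back to \citet{HZ}, and \citet{Miralles} uses the probability of one object as a numeraire. We use the probability of a student's first choice in that role. Geometrically spaced thresholds are a standard source of logarithmic guarantees in pricing \citep{GHKKKM}, and \citet{KPT} prove tight logarithmic bounds for threshold rules in delegation. Our tightness example sums incentive constraints around a cycle, as in \citet{Rochet}.

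\section{The Model}\label{sec:model}

There is a unit mass of students and a set $S$ of $n\ge2$ schools. School $j$ has capacity $q_j>0$, and $Q=\sum_j q_j$. The set of outcomes is $\bar S=S\cup\{\emptyset\}$, where $\emptyset$ stands for being unmatched. We write $e_j$ for the unit vector of outcome $j$.

\paragraph{Students.}
A type $t$ is a strict ordering of $\bar S$ with $\emptyset$ last. The set of represented types is $\R$, and $t\in\R$ has mass $\eta_t>0$. Let $r_t(j)$ be the rank that $t$ gives to school $j$, and let $a_t$ be its first choice. A \emph{cardinalization} $u$ gives each type a utility function $u_t$ that represents it, with $u_t(\emptyset)=0$. Rescaling $u_t$ does not affect incentives, so we take $u_t(a_t)=1$ unless we say otherwise.

\paragraph{Planner payoffs.}
The planner obtains $v_t(j)\in[0,1]$ from giving outcome $j$ to type $t$, with $v_t(\emptyset)=0$. Payoffs are \emph{rank-monotone} if $v_t(j)=w_j(r_t(j))$ for nonincreasing functions $w_j$, $j\in S$.

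\paragraph{Assignments.}
An assignment $p=(p_t)_{t\in\R}$ gives each type a lottery over $\bar S$. It is feasible if $\sum_t\eta_tp_t(j)\le q_j$ for all $j\in S$. Its value is $V(p)=\sum_t\eta_t\,v_t\cdot p_t$.

\paragraph{The planner's problem.}
Given $u$, the planner maximizes $V$ over the feasible assignments that satisfy
\begin{equation}\label{eq:ic}
u_t\cdot p_t\ge u_t\cdot p_s\qquad\text{for all }t,s\in\R.
\end{equation}
A solution is \emph{optimal for $u$}, and its value is $V^{IC}$. An assignment is \emph{first best} if it maximizes $V$ over all feasible assignments. Its value is $V^{FB}$.

\section{The Deferred Acceptance Mechanism}\label{sec:da}

\subsection{Tie-breaking and cutoffs}

Each student draws a vector $\omega\in[0,1]^S$ of lottery numbers, independently of their type. A \emph{tie-breaking rule} is any distribution of $\omega$ that has uniform marginals and whose support contains $(0,\dots,0)$ and $(1,\dots,1)$. The coordinates are equal under STB and independent under MTB.

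Given cutoffs $c\in[0,1]^S$, a student is eligible for the schools in $E=\{j:\omega_j\ge c_j\}$ and takes the best outcome in $E\cup\{\emptyset\}$. The cutoffs clear the market if the resulting assignment is feasible and every school with $c_j>0$ is full. Student-proposing DA yields the assignment given by the smallest market-clearing cutoffs \citep{AL}. From now on $c$ denotes these cutoffs, $p^*$ the DA assignment, and $L_t$ the support of $p^*_t$.

Let $Z=\{j:c_j=0\}$. The \emph{safe outcome} $z_t$ of type $t$ is its best element of $Z\cup\{\emptyset\}$. Since capacities are positive, all cutoffs are below one. The events $E=S$ and $E=Z$ therefore both have positive probability. Hence $L_t$ contains $a_t$ and $z_t$, and it contains nothing ranked below $z_t$.

If $Z$ is nonempty, everybody is matched, so $Q\ge1$. If $Z$ is empty, all schools are full and all types are unmatched with the same positive probability, which must be $1-Q$. Thus \emph{cutoffs are interior if and only if $Q<1$}.

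\subsection{Pools}

Two types are \emph{pooled} if DA gives them the same lottery. This partitions $\R$ into \emph{pools}. For a pool $C$, let $\eta_C$ be its mass, $L_C$ its common support, and $\bar v_C=\sum_{t\in C}\eta_tv_t/\eta_C$ its average payoff vector. Other pool averages are written in the same way.

\begin{lemma}\label{lem:slack}
For every cardinalization and all $t,s\in\R$,
\[
u_t\cdot(p^*_t-p^*_s)\ \ge\ \bigl(1-u_t(a_s)\bigr)\Pr(a_t,a_s\in E)\ \ge\ 0 .
\]
The left side is zero if and only if $t$ and $s$ are pooled. In that case the two reports give the same outcome for almost every $\omega$. In particular, $a_t=a_s$ and $z_t=z_s$.
\end{lemma}

The proof is in Appendix~\ref{app:lemmas}. Under MTB, every set between $Z$ and $S$ occurs as $E$ with positive probability. So $L_t$ consists of $z_t$ and everything ranked above it, and two types are pooled exactly when their orderings agree down to the safe outcome. In particular, no two types are pooled under MTB when $Q<1$.

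\section{When is DA optimal?}\label{sec:main}

A \emph{price vector} is a vector $\lambda\in\mathbb R_+^{\bar S}$ that vanishes at $\emptyset$ and at every school with vacant seats under $p^*$. For every price vector and every feasible $p$,
\begin{equation}\label{eq:weak}
V(p)-V(p^*)\le\sum_t\eta_t\,(v_t-\lambda)\cdot(p_t-p^*_t).
\end{equation}
By linear programming duality, DA is first best if and only if there is a price vector such that, for all $t\in\R$,
\begin{equation}\label{eq:fb}
L_t\subseteq\argmax_{j\in\bar S}\,\bigl(v_t(j)-\lambda_j\bigr).
\end{equation}
Call a pool \emph{all-or-nothing} if $L_C=\{a,\emptyset\}$, where $a$ is its first choice. There are no such pools when $Q\ge1$, and none under MTB. Under STB with $Q<1$, they consist of the types whose first choice has the lowest cutoff.

\begin{definition}
DA is \emph{supported by prices} if there is a price vector $\lambda$ such that \eqref{eq:fb} holds for every type outside the all-or-nothing pools, and every all-or-nothing pool $C$, with first choice $a$, satisfies
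\begin{equation}\label{eq:aon}
\bar v_C(a)=\lambda_a,\qquad
v_t(k)-\lambda_k\le\min\{0,\;v_t(a)-\lambda_a\}\quad\text{for all }t\in C,\ k\in S\setminus\{a\}.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:main}
Fix any capacities, type distribution, and tie-breaking rule.
\begin{enumerate}
\item[(i)] For any payoffs, DA is optimal for every cardinalization if and only if it is supported by prices. If $Q\ge1$, or under MTB, this holds if and only if DA is first best.
\item[(ii)] If no two types are pooled, then for any payoffs and any single cardinalization, DA is optimal if and only if it is first best.
\item[(iii)] If two distinct types are pooled, then for every cardinalization $u$ there are payoffs under which DA is optimal for $u$ but not for some other cardinalization.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main}, proved in Appendix~\ref{app:main}, contains Theorem~1 of EP. Under MTB with interior cutoffs, no types are pooled, all schools are full, and $L_t=\bar S$. So part~(ii) applies, and \eqref{eq:fb} says that $v_t=\lambda$ for all $t$.

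The proof starts from the observation that only the constraints within pools can make DA optimal.

\begin{lemma}\label{lem:pool}
Suppose that DA is optimal for $u$.
\begin{enumerate}
\item[(a)] If a feasible $p$ satisfies \eqref{eq:ic} for all pooled $t,s$, then $V(p)\le V(p^*)$.
\item[(b)] There is a price vector with $L_C\subseteq\argmax_{j\in\bar S}(\bar v_C(j)-\lambda_j)$ for every pool $C$.
\end{enumerate}
\end{lemma}

It remains to separate the members of a pool. When $Q\ge1$, suitable utilities let the planner screen them by how strongly they favor their common first choice. A small risk of being unmatched serves as the payment and costs the planner almost nothing. When $Q<1$, the planner offers to exchange probability of the first choice for probability of another school. Students in an all-or-nothing pool hold no other school, so they can make this exchange in only one direction. This is the reason for \eqref{eq:aon}, which is strictly weaker than \eqref{eq:fb}.

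\begin{example}\label{ex:aon}
Schools $a,b,b'$ have capacities $1/4,1/8,1/8$. The types $abb'$, $ab'b$, $bab'$, and $b'ab$ each have mass $1/4$. Under STB all cutoffs equal $1/2$, so all pools are all-or-nothing. The planner obtains $1$ from a first-choice assignment of any type other than $ab'b$, and $0$ otherwise. The prices $(\lambda_a,\lambda_b,\lambda_{b'})=(1/2,1,1)$ satisfy \eqref{eq:aon}, so DA is optimal for every cardinalization. It is not first best, since the planner would rather give all of $a$ to type $abb'$.
\end{example}

\section{The case of a single cardinalization}\label{sec:fixed}

By Theorem~\ref{thm:main}(iii), a criterion that applies to each cardinalization must restrict payoffs once types are pooled. We give two such results.

\subsection{DA-MTB}

If type $t$ ranks $j$ above $z_t$, call $v_t(j)-v_t(z_t)$ its \emph{premium} at $j$. Consider two conditions:
\begin{enumerate}
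\item[(A)] At each school, all types that attend it with positive probability and rank it above their safe outcome have the same nonnegative premium.
\item[(B)] At each school, all pools of such types have the same nonnegative average premium.
\end{enumerate}

\begin{proposition}\label{prop:mtb}
Consider MTB. Suppose that every school in $Z$ has vacant seats, and that $v_t(j)\le v_t(z_t)$ for every type $t$ and every school $j$ that it ranks below $z_t$.
\begin{enumerate}
\item[(i)] DA is optimal for every cardinalization if and only if (A) holds.
\item[(ii)] If DA is optimal for some cardinalization, then (B) holds. The converse is true if the assumed payoff inequalities are strict.
\end{enumerate}
\end{proposition}

\begin{proof}
See Appendix~\ref{app:mtb}.
\end{proof}

With interior cutoffs both hypotheses are vacuous, and both conditions reduce to that of EP. If $v_t(j)=w(r_t(j))$ with $w$ nonincreasing, then pooled types have equal premia. In that case (A) and (B) coincide and characterize optimality for each cardinalization.

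\subsection{General tie-breaking}

Under other rules, pooled types may give different ranks to the same school in their support. We can still dispense with the cardinalization when all orderings are represented. For $Q\ge1$ we use the following condition:
\begin{equation}\label{eq:N}
\text{there is a school $a$ such that }\Pr(b\in E,\ a\notin E)>0\text{ for every school }b\ne a.
\end{equation}
It holds under MTB whenever some cutoff is positive. It holds under every rule when a single school has the highest cutoff.

\begin{theorem}\label{thm:rank}
Suppose that all $n!$ orderings are represented, that payoffs are rank-monotone, and that either $Q<1$ or \eqref{eq:N} holds. Then, for any tie-breaking rule and any single cardinalization, DA is optimal if and only if it is first best.

Suppose in addition that $Q\ge1$ and $w_j=w$ for all $j$, and let $h$ be the number of schools with a positive cutoff. Then DA is optimal if and only if $h\le1$ or $w(1)=w(h+1)$.
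\end{theorem}

The proof is in Appendix~\ref{app:rank}. The last statement is also true when $h=0$, since everybody then gets their first choice. The next example shows that neither the assumption on orderings nor \eqref{eq:N} can be dropped.

\begin{example}\label{ex:stb}
Consider STB with schools $a,b,z$. Utilities and payoffs both equal $1,1/2,1/4$ at ranks $1,2,3$. The types $azb$, $abz$, and $bza$ each have mass $1/3$, and $(q_a,q_b,q_z)=(1/3,1/12,1)$. The cutoffs are $(1/2,3/4,0)$. The first two types are pooled, with support $\{a,z\}$, and the third has support $\{b,z\}$. DA is not first best, because the planner gains when $abz$ trades seats at $z$ to $azb$ for seats at $a$.

Nevertheless DA is optimal. Take $(\lambda_a,\lambda_b,\lambda_z)=(5/8,1/2,0)$, and add to the right side of \eqref{eq:weak} the quantity $\frac1{12}u_{azb}\cdot(p_{azb}-p_{abz})$. It is nonnegative under \eqref{eq:ic} and zero at $p^*$. The vectors $v_t-\lambda$ are then replaced by the rows of
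\[
\begin{array}{c|cccc}
 & a & b & z & \emptyset\\ \hline
azb & 5/8 & -3/16 & 5/8 & 0\\
abz & 1/8 & -1/16 & 1/8 & 0\\
bza & -3/8 & 1/2 & 1/2 & 0
\end{array}
\]
Each row is maximized at every point of $L_t$, so $V(p)\le V(p^*)$.

Now give all six orderings mass $1/6$ and set $q_a=q_b=1/6$. The cutoffs are $(1/2,1/2,0)$, so \eqref{eq:N} fails. Take $\lambda_a=\lambda_b=5/8$, and add $\frac1{24}u_{azb}\cdot(p_{azb}-p_{abz})$ together with the same term with $a$ and $b$ interchanged. Again DA is optimal but not first best.
\end{example}

\section{How much does the planner lose?}\label{sec:loss}

Fix a cardinalization. Payoffs are \emph{aligned} with it if, for every school $j$ and all types $t,s$,
\[
u_t(j)\ge u_s(j)\quad\Longrightarrow\quad v_t(j)\ge v_s(j).
\]
The utilitarian payoffs $v=u$ are aligned. So are all rank-monotone payoffs when utility depends only on rank.

Let $m_j$ be the mass of students whose first choice is $j$, and define
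\[
\rho=\min_{j:\,m_j>0}\frac{q_j}{m_j},\qquad
\gamma=\min_{t\in\R}\ \min_{j\ne a_t}\bigl(1-u_t(j)\bigr),\qquad
\kappa=(1-Q)\rho\gamma .
\]
Note that $\rho\le Q$ and $\gamma<1$. Let $\Delta=V^{FB}-V(p^*)$.

\begin{theorem}\label{thm:loss}
Consider DA-STB or DA-MTB.
\begin{enumerate}
\item[(i)] If $Q<1$, payoffs are aligned, and $\Delta>0$, then
\[
V^{IC}-V(p^*)\ \ge\ \frac{\kappa\,\Delta}{5\log_2(4/\Delta)} .
\]
\item[(ii)] For every $\kappa_0\in(0,1/12]$ there are economies with $\kappa\ge\kappa_0$ and arbitrarily small $\Delta>0$ in which utility depends only on rank, payoffs are rank-monotone, and
\[
V^{IC}-V(p^*)\ \le\ \frac{120\,\kappa_0\,\Delta}{\log_2(4/\Delta)} .
\]
\end{enumerate}
\end{theorem}

Part~(i) places no restriction on $\R$. It implies that, with a seat shortage and aligned payoffs, DA-STB is optimal only if it is first best, however many constraints bind. Under STB, Examples~\ref{ex:aon} and~\ref{ex:stb} show that the loss can be zero with $\Delta>0$ if either alignment or the shortage is dropped.

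The proof first solves an auxiliary problem in which students have money and may hold several seats. For an integer $K\ge1$, let $Y_K$ be the set of bundles $y_t\in\mathbb R_+^S$ and payments $\tau_t$, $t\in\R$, such that for all $t,s$,
\[
\sum_{j\in S}y_t(j)\le K,\qquad 0\le\tau_t\le u_t\cdot y_t,\qquad u_t\cdot y_t-\tau_t\ge u_t\cdot y_s-\tau_s .
\]

\begin{lemma}\label{lem:market}
If payoffs are aligned, there is $(y,\tau)\in Y_K$ with $\sum_t\eta_ty_t\le q$ and $\sum_t\eta_t\,v_t\cdot y_t\ge V^{FB}-2^{-K}$.
\end{lemma}

We then collect the payments in probability of the first choice, and return them in equal shares to the students with the same first choice. This changes neither enrollments nor the planner's payoff. The result can be mixed, with a weight of order $\kappa/K$, into an assignment at least as good as DA. The details are in Appendices~\ref{app:market} and~\ref{app:loss}.

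\section{Implementation}\label{sec:impl}

EP show that any incentive-compatible assignment can be implemented by DA if priorities and acceptability may depend on reports. This applies to all the improvements above, but those improvements use knowledge of $u$. Under the hypotheses of their main theorem, a rank-monotone planner can do without both. Let $\bar r_j=\sum_t\eta_tr_t(j)$ be the average rank of school $j$.

\begin{proposition}\label{prop:lottery}
Let $Q<1$ and let $p^*$ be the DA-MTB assignment. There are $\epsilon>0$ and a tie-breaking rule, both depending only on $\eta$ and $q$, under which DA gives
\[
p_t(j)=p^*_t(j)+\epsilon\bigl(\bar r_j-r_t(j)\bigr)\qquad\text{for all }t\in\R,\ j\in S.
\]
For all rank-monotone payoffs, $V(p)>V(p^*)$ unless $v_t$ is the same for every type.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:lottery}.
\end{proof}

The improving mechanism is ordinary DA with a different lottery, so truthful reporting is optimal for every cardinalization at once.

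\section{Concluding Remarks}\label{sec:end}

Outside the all-or-nothing pools, incentive constraints cannot justify DA for all cardinalizations: it is optimal for all of them only if a planner who observed preferences would also choose it. With aligned payoffs and a shortage of seats, we have determined up to a constant the worst-case share of the gap to the first best that can be recovered.

Two questions remain. For a single cardinalization, arbitrary payoffs, and pooled types, we give no closed-form criterion. Theorem~\ref{thm:main}(iii) shows that any such criterion must involve the utilities. We also give no bound on the loss when $Q\ge1$. Example~\ref{ex:stb} shows that such a bound would need further assumptions under STB.

\appendix
\section{Appendix}

\subsection{Proofs of Lemmas~\ref{lem:slack} and~\ref{lem:pool}}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:slack}]
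Let $\mu_t(\omega)$ be the best outcome in $E\cup\{\emptyset\}$ according to $t$. The difference $u_t(\mu_t(\omega))-u_t(\mu_s(\omega))$ is nonnegative, and it equals $1-u_t(a_s)$ when $a_t,a_s\in E$. Taking expectations gives the inequality. If the expectation is zero, then $\mu_t=\mu_s$ almost surely because preferences are strict, so the types are pooled. The converse is immediate. The events $E=S$ and $E=Z$ then give $a_t=a_s$ and $z_t=z_s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pool}]
(a) The assignment $(1-\epsilon)p^*+\epsilon p$ is feasible and satisfies \eqref{eq:ic} within pools. By Lemma~\ref{lem:slack}, the finitely many other constraints are slack at $p^*$, so they hold for small $\epsilon>0$. Optimality of $p^*$ gives $V(p)\le V(p^*)$.

(b) By (a), $p^*$ maximizes $V$ among the feasible assignments that are constant on pools. This is the first-best problem of an economy whose types are the pools, with masses $\eta_C$ and payoffs $\bar v_C$. Apply \eqref{eq:fb} to that economy.
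\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\paragraph{Part (i): sufficiency.}
Let $\lambda$ support DA, let $p$ be feasible and satisfy \eqref{eq:ic} for some $u$, and put $d_t=p_t-p_t^*$. A type that satisfies \eqref{eq:fb} contributes a nonpositive term to \eqref{eq:weak}. It remains to treat an all-or-nothing pool $C$, with first choice $a$.

For $t\in C$ we have $d_t(k)\ge0$ at every school $k\ne a$. Let
\[
D_t=\sum_{k\in S\setminus\{a\}}d_t(k),\qquad M=\max_{s\in C}d_s(a),\qquad \beta_t=v_t(a)-\lambda_a .
\]
For $t,s\in C$, \eqref{eq:ic} gives $d_t(a)+D_t\ge u_t\cdot d_t\ge u_t\cdot d_s\ge d_s(a)$. Hence $d_t(a)\le M\le d_t(a)+D_t$. By \eqref{eq:aon},
\[
(v_t-\lambda)\cdot d_t\le\beta_td_t(a)+\min\{0,\beta_t\}D_t\le\beta_tM .
\]
The last step uses the lower bound on $M$ if $\beta_t\ge0$, and the upper bound if $\beta_t<0$. Since $\sum_{t\in C}\eta_t\beta_t=0$, the pool contributes at most zero to \eqref{eq:weak}. So $V(p)\le V(p^*)$.

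\paragraph{Part (i): necessity when $Q\ge1$.}
Suppose that DA is not first best. We construct a cardinalization for which it is not optimal.

Let $X_0$ be the convex set of feasible assignments that match everybody. Placing unmatched students in vacant seats never lowers $V$, so some $p\in X_0$ has $V(p)>V(p^*)$. For distinct pooled types $t,s$ with first choice $a$, the linear function $p_t(a)-p_s(a)$ is not identically zero on $X_0$. To see this, give everybody the lottery $q/Q$, and let $t$ and $s$ exchange a small mass of seats at $a$ and at another school. The points at which none of these finitely many functions vanishes are therefore dense in $X_0$. So we may assume that the numbers $\theta_t=p_t(a_t)$ are distinct within each pool.

For $\epsilon>0$, define unnormalized utilities by $u_t(\emptyset)=0$ and
\[
u_t(j)=1+\epsilon(1+\theta_t)\mathbf 1\{j=a_t\}+\epsilon^2\bigl(n-r_t(j)\bigr),\qquad j\in S.
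\]
Then $u_t$ represents $t$. Let $\tau_s=\theta_s+\theta_s^2/2$ and $p'_s=(1-\epsilon\tau_s)p_s+\epsilon\tau_se_\emptyset$. For pooled $t,s$,
\[
u_t\cdot p'_s=(1-\epsilon\tau_s)\bigl(1+\epsilon(1+\theta_t)\theta_s+O(\epsilon^2)\bigr)
=1+\epsilon\bigl(\theta_t\theta_s-\theta_s^2/2\bigr)+O(\epsilon^2).
\]
Hence $u_t\cdot(p'_t-p'_s)=\epsilon(\theta_t-\theta_s)^2/2+O(\epsilon^2)$. For small $\epsilon$, the assignment $p'$ is feasible, satisfies \eqref{eq:ic} within pools, and has $V(p')>V(p^*)$. By Lemma~\ref{lem:pool}(a), DA is not optimal for $u$.

\paragraph{Part (i): necessity when $Q<1$.}
Suppose that DA is optimal for every cardinalization, and fix $\lambda$ as in Lemma~\ref{lem:pool}(b). Every support contains $\emptyset$, so
\begin{equation}\label{eq:avg}
\bar v_C(j)=\lambda_j\qquad\text{for every pool $C$ and every }j\in L_C .
\end{equation}
All schools are full, so for each school $j$ we can fix a pool $C_j$ with $j\in L_{C_j}$.

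Fix a type $t$ with first choice $a$, a school $k\ne a$, and $\pi\in(0,1)$. Let $d=e_k-\pi e_a$. If $k\in L_t$, we also allow $d=-(e_k-\pi e_a)$. For each member $s$ of the pool of $t$, we have $u_s(a)=1$, and $u_s(k)$ can be any number in $(0,1)$. So there is a cardinalization with $u_t\cdot d>0$ and $u_s\cdot d<0$ for all other members $s$.

Change $p^*$ in two steps. First add $\epsilon d$ to the lottery of $t$. Then, for $j\in\{a,k\}$, subtract $\epsilon\eta_td(j)/\eta_{C_j}$ from the probability of $j$ for every member of $C_j$. Let $\emptyset$ absorb all changes in total probability. Enrollments are unchanged, and only positive probabilities are reduced, so the result is feasible for small $\epsilon>0$.

The first step respects \eqref{eq:ic} within pools by the choice of $u$. The second treats all members of a pool alike. By \eqref{eq:avg}, the value changes by $\epsilon\eta_t(v_t-\lambda)\cdot d$, and this is nonpositive by Lemma~\ref{lem:pool}(a). Thus, for all $\pi\in(0,1)$,
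\begin{equation}\label{eq:test}
v_t(k)-\lambda_k\le\pi\bigl(v_t(a)-\lambda_a\bigr),\qquad\text{with equality if }k\in L_t .
\end{equation}
For an all-or-nothing pool, let $\pi$ tend to $0$ and to $1$. Together with \eqref{eq:avg}, this gives \eqref{eq:aon}. For any other type, $L_t$ contains a school $k\ne a$, and equality for all $\pi$ forces $v_t(a)=\lambda_a$. Then \eqref{eq:test} shows that $v_t-\lambda\le0$, with equality on $L_t$. This is \eqref{eq:fb}.

\paragraph{Part (ii).}
When all pools are singletons, the conclusion of Lemma~\ref{lem:pool}(b) is \eqref{eq:fb}. Conversely, DA satisfies \eqref{eq:ic}, so it is optimal whenever it is first best.

\paragraph{Part (iii).}
Let $t\ne s$ be pooled, with first choice $a$. For small $\epsilon>0$ and $j\in S$, set
\[
v_t(j)=\frac12-\frac{\epsilon\,u_t(j)}{\eta_t},\qquad v_s(j)=\frac12+\frac{\epsilon\,u_t(j)}{\eta_s},
\]
and give every other type the payoff $1/2$ at every school. Then $V(p)$ is half the matched mass minus $\epsilon\,u_t\cdot(p_t-p_s)$. DA matches the largest possible mass, $\min\{Q,1\}$, and makes the second term zero. So it is optimal for $u$.

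By part (i), it suffices to show that no price vector $\lambda$ supports DA. Suppose that one does, and fix a school $k\ne a$.

If $Q<1$, both \eqref{eq:fb} and \eqref{eq:aon} imply \eqref{eq:avg}. All pool averages equal $1/2$ at all schools, and $k$ is full, so $\lambda_k=1/2<v_s(k)$. But both conditions require $v_s(k)\le\lambda_k$.

If $Q\ge1$, then \eqref{eq:fb} for $t$ gives $\lambda_k-\lambda_a\ge v_t(k)-v_t(a)>0$. So $k$ is full. Since $L_t=L_s$, some type $t'\ne t$ has $k\in L_{t'}$. But $v_{t'}(k)\le v_{t'}(a)$, so $v_{t'}(k)-\lambda_k<v_{t'}(a)-\lambda_a$. This contradicts \eqref{eq:fb}. \qed

\subsection{Proof of Proposition~\ref{prop:mtb}}\label{app:mtb}

\begin{proof}
Every price vector vanishes on $Z\cup\{\emptyset\}$. So \eqref{eq:fb} implies that each premium at $j$ equals $\lambda_j$, which gives (A). Conversely, assume (A). Let $\lambda_j$ be the common premium for $j\in S\setminus Z$, and let $\lambda$ vanish elsewhere. Then $v_t-\lambda$ equals $v_t(z_t)$ on $L_t$ and is at most $v_t(z_t)$ elsewhere, so \eqref{eq:fb} holds. Theorem~\ref{thm:main}(i) now gives part (i). In the same way, Lemma~\ref{lem:pool}(b) shows that (B) is necessary in part (ii).

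Assume (B) and the strict inequalities. Define $\lambda$ as above from the average premia. Choose $\zeta>0$ such that $v_t(j)+\zeta\le v_t(z_t)$ for all $t$ and all schools $j\notin L_t$. For a pool $C$ and $t\in C$, define three vectors on $\bar S$:
\begin{itemize}
\item $f_C$ vanishes at $\emptyset$ and decreases strictly along the common ordering of $L_C$. On the schools outside $L_C$, if any, it equals a positive constant below $f_C(z_t)$. It is positive at every school.
\item $\delta_t$ equals $v_t-\lambda-v_t(z_t)$ on $L_C$ and zero elsewhere. By (B), $\bar\delta_C=0$.
\item $g_t$ has values in $[0,1]$, vanishes on $L_C\cup\{\emptyset\}$, and orders the remaining schools as $t$ does.
\end{itemize}
For small $\epsilon>0$, the unnormalized utility $u_t=f_C-\epsilon\delta_t+\epsilon\zeta g_t$ represents $t$. If a feasible $p$ satisfies \eqref{eq:ic}, then for every pool
\[
\sum_{t\in C}\eta_t(u_t-\bar u_C)\cdot p_t=\frac1{\eta_C}\sum_{t,s\in C}\eta_t\eta_s\,u_t\cdot(p_t-p_s)\ge0,
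\]
with equality at $p^*$. Dividing these inequalities by $\epsilon$ and adding them to \eqref{eq:weak} gives
\[
V(p)-V(p^*)\le\sum_C\sum_{t\in C}\eta_t\bigl[v_t-\lambda-\delta_t+\zeta(g_t-\bar g_C)\bigr]\cdot(p_t-p_t^*).
\]
The vector in brackets equals $v_t(z_t)$ on $L_t$ and is at most $v_t(z_t)$ elsewhere. So every term is nonpositive, and DA is optimal for $u$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rank}}\label{app:rank}

\begin{proof}
If DA is first best, it is optimal. Suppose that it is optimal for some $u$, and take $\lambda$ from Lemma~\ref{lem:pool}(b). Put $\alpha_j(r)=w_j(r)-\lambda_j$, which is nonincreasing in $r$. We verify \eqref{eq:fb}.

Let $Q<1$, so that \eqref{eq:avg} holds. Each school $j$ is the first choice of some pool, which gives $\alpha_j(1)=0$. Hence $v_t-\lambda\le0$ for all $t$. The pool average of $v_t-\lambda$ vanishes on $L_t$, so $v_t-\lambda$ does too. This is \eqref{eq:fb}.

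Now let $Q\ge1$. Take $a$ as in \eqref{eq:N}, so that $a\notin Z$, and put $\alpha=\alpha_a(1)$. Fix $z\in Z$. A type that ranks $a$ first and $z$ second has support $\{a,z\}$. By \eqref{eq:N}, every member of its pool obtains its second choice with positive probability, and so ranks $z$ second. Therefore $\alpha_z(2)=\alpha$.

Next take a type that ranks $a$ first, then the other $h-1$ schools outside $Z$, and then $z$. Over its pool, $\alpha_z(r_t(z))$ has average $\alpha$. Each term is at most $\alpha_z(2)=\alpha$, so each term equals $\alpha$. By monotonicity,
\begin{equation}\label{eq:flat}
\alpha_z(r)=\alpha\qquad\text{for all }z\in Z\text{ and }2\le r\le h+1 .
\end{equation}

Consider any pool $C$ with first choice $b\notin Z$. Its members give their safe school a rank between $2$ and $h+1$. By \eqref{eq:flat}, the maximum of $\bar v_C-\lambda$ is $\alpha$. Evaluating at $\emptyset$ and at $b$ gives $\alpha\ge0$ and $\alpha_b(1)=\alpha$. Every school outside $Z$ is the first choice of some pool. Hence $v_t(j)-\lambda_j\le\alpha$ for all $t$ and all $j\in\bar S$, except possibly when $j=a_t\in Z$.

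If $a_t\notin Z$, the pool average of $v_t-\lambda$ equals $\alpha$ on $L_t$, so $v_t-\lambda=\alpha$ there. If $a_t\in Z$, then $L_t=\{a_t\}$ and $\alpha_{a_t}(1)\ge\alpha$. In both cases \eqref{eq:fb} holds.

For the last statement, let $w_j=w$. Suppose that DA is optimal and $h\ge2$. By \eqref{eq:flat}, $w(2)=w(h+1)$. A type that ranks $a$ first and another school $b\notin Z$ second has $b$ in its support. So $\alpha_b(2)=\alpha=\alpha_b(1)$, and $w(1)=w(2)$.

Conversely, DA gives everybody one of their top $h+1$ schools, so it is first best if $w(1)=w(h+1)$. If $h=1$, then \eqref{eq:fb} holds with $\lambda_a=w(1)-w(2)$ and all other prices zero.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:market}}\label{app:market}

\begin{proof}
The set $Y_K$ is a polytope that contains zero. By linear programming duality, the maximum of $\sum_t\eta_tv_t\cdot y_t$ over $Y_K$ subject to $\sum_t\eta_ty_t\le q$ equals
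\[
\min_{\lambda\in\mathbb R_+^S}\Bigl[\lambda\cdot q+\max_{(y,\tau)\in Y_K}\sum_t\eta_t(v_t-\lambda)\cdot y_t\Bigr].
\]
Fix any $\lambda\in\mathbb R_+^S$, and let $M_t=\max\{0,\max_{j\in S}(v_t(j)-\lambda_j)\}\le1$. Then $V^{FB}\le\lambda\cdot q+\sum_t\eta_tM_t$. So it suffices to find $(y,\tau)\in Y_K$ with $(v_t-\lambda)\cdot y_t\ge M_t-2^{-K}$ for all $t$.

We open $K$ markets with posted prices. In market $\ell\in\{1,\dots,K\}$, school $j$ costs
\[
\pi_{j\ell}=\min\{u_s(j):s\in\R,\ v_s(j)-\lambda_j\ge2^{-\ell}\},
\]
or $+\infty$ if this set is empty. By alignment,
\begin{equation}\label{eq:threshold}
u_t(j)\ge\pi_{j\ell}\iff v_t(j)-\lambda_j\ge2^{-\ell}.
\end{equation}
In each market, type $t$ buys one unit of a school that maximizes $u_t(j)-\pi_{j\ell}$ if the maximum is nonnegative, and buys nothing otherwise. Let $y_t$ be its total purchase and $\tau_t$ its total payment. All types choose optimally from the same menu, which includes buying nothing, so $(y,\tau)\in Y_K$.

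By \eqref{eq:threshold}, type $t$ buys in market $\ell$ exactly when $2^{-\ell}\le M_t$, and the school it buys has $v_t(j)-\lambda_j\ge2^{-\ell}$. If $M_t<2^{-K}$, then $y_t=0$ and there is nothing to prove. Otherwise let $\ell_0$ be the first market in which it buys. Then $M_t\le2^{1-\ell_0}$, and
\[
(v_t-\lambda)\cdot y_t\ge\sum_{\ell=\ell_0}^K2^{-\ell}=2^{1-\ell_0}-2^{-K}\ge M_t-2^{-K}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:loss}}\label{app:loss}

\paragraph{Part (i), first step.}
We find a feasible assignment $p^0$ that satisfies \eqref{eq:ic}, has $V(p^0)\ge V(p^*)$, and has, for all $t$,
\begin{equation}\label{eq:margin}
p^0_t(\emptyset)\ge\kappa,\qquad p^0_t(a_t)\ge\kappa,\qquad u_t\cdot(p^0_t-p^0_s)\ge\kappa\ \text{ whenever }a_s\ne a_t .
\end{equation}
Recall that all schools are full under DA and that $p^*_t(\emptyset)=1-Q\ge\kappa$.

Under STB, take $p^0=p^*$. Let $j$ have the highest cutoff. A student who is eligible for $j$ is eligible for every school, so $q_j=m_j(1-c_j)$. Hence $\Pr(E=S)=1-c_j\ge\rho$, and Lemma~\ref{lem:slack} gives \eqref{eq:margin}.

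Under MTB, we have $\prod_ic_i=1-Q$ and $q_j\le1-c_j$. So for every type $t$ and school $j$,
\[
p^*_t(j)\ge(1-c_j)\prod_{i\in S}c_i\ge(1-Q)q_j\ge(1-Q)\rho\,m_j .
\]
Let $m=\sum_t\eta_te_{a_t}$ and define
\[
p^0_t=p^*_t+(1-Q)\rho\,(e_{a_t}-m).
\]
This is a lottery with $p^0_t(a_t)\ge(1-Q)\rho$. Enrollments and the probability of $\emptyset$ are as under $p^*$. Also $u_t\cdot(p^0_t-p^0_s)\ge(1-Q)\rho\,(1-u_t(a_s))$, so \eqref{eq:ic} and \eqref{eq:margin} hold. At each school, the change moves seats to students who rank that school first. By alignment, these students yield the highest payoff there. Hence $V(p^0)\ge V(p^*)$.

\paragraph{Part (i), second step.}
Let $K=\lceil\log_2(2/\Delta)\rceil$ and take $(y,\tau)$ from Lemma~\ref{lem:market}. Let $\hat\tau_t$ be the $\eta$-weighted average payment among the types with first choice $a_t$. Both $\tau_t$ and $\hat\tau_t$ lie in $[0,K]$. Define vectors in $\mathbb R^S$ by
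\[
x_t=y_t+(\hat\tau_t-\tau_t)e_{a_t}.
\]
Then $\sum_t\eta_tx_t=\sum_t\eta_ty_t\le q$. By alignment, $v_t(a_t)$ depends only on $a_t$, so
\[
\sum_t\eta_t\,v_t\cdot x_t=\sum_t\eta_t\,v_t\cdot y_t\ge V^{FB}-2^{-K}\ge V(p^*)+\Delta/2 .
\]
Let $\epsilon=\kappa/(2K+\kappa)$, so that $2K\epsilon=(1-\epsilon)\kappa$. Put $p_t=(1-\epsilon)p^0_t+\epsilon x_t$ on $S$, and give the remaining probability to $\emptyset$.

Each $p_t$ is a lottery. The only coordinate of $x_t$ that can be negative is $a_t$, and $p_t(a_t)\ge(1-\epsilon)\kappa-K\epsilon\ge0$. The total probability of the schools is at most $(1-\epsilon)(1-\kappa)+2K\epsilon=1-\epsilon$. Capacities are respected because both $p^0$ and $x$ respect them.

We check \eqref{eq:ic}. If $a_s=a_t$, then $u_t\cdot x_s=u_t\cdot y_s-\tau_s+\hat\tau_t\le u_t\cdot x_t$, so the constraint holds for both parts of $p$. If $a_s\ne a_t$, we use $u_t\cdot x_t\ge0$ and $u_t\cdot x_s\le2K$. With \eqref{eq:margin}, these give $u_t\cdot(p_t-p_s)\ge(1-\epsilon)\kappa-2K\epsilon=0$.

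Finally, $K\le\log_2(4/\Delta)$ and $\log_2(4/\Delta)\ge2$, so
\[
V(p)-V(p^*)\ge\frac{\epsilon\Delta}2\ge\frac{\kappa\Delta}{4K+2}\ge\frac{\kappa\Delta}{5\log_2(4/\Delta)} .
\]

\paragraph{Part (ii), the economy.}
Let $\beta=2\kappa_0\le1/6$, let $N$ be large, and put $\theta=1/(4N)$. There is a school $a$, and there are $N$ blocks of schools. Block $j$ consists of a school $b_j$ and $N+1$ filler schools. The types are $t=0,\dots,N+1$. Every type ranks $a$ first, then block $1$, then block $2$, and so on.

Number the positions within a block $k=0,\dots,N+1$ from the bottom. Type $t$ puts $b_j$ in position $\max\{t-j+1,0\}$ and the fillers in the other positions, in a fixed order. The types are distinct, since they differ in block $1$. School $a$ has utility $1$, and position $k$ of block $j$ has utility
\[
\frac12-\theta\bigl(j-1+2^{-k}\bigr)\in\Bigl[\frac14,\frac12\Bigr).
\]
This is a strictly decreasing function of rank. The payoffs are $v_t(b_j)=2^{j-N}$ for $t\ge j$, and zero otherwise. They are rank-monotone.

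Type $t\ge1$ has mass $\beta2^{-t}$, and type $0$ has the remaining mass. Let $q_a=2\beta$ and $q_{b_j}=\beta2^{-j}$. The fillers share a total capacity of $\beta\eta_{N+1}/(N+1)$. Then $Q\le3\beta\le1/2$, $\rho=2\beta$, and $\gamma\ge1/2$. Hence $\kappa\ge\beta/2=\kappa_0$.

Giving $b_j$ to type $j$, for each $j$, obtains the highest possible payoff from every seat. Therefore $V^{FB}=N\beta2^{-N}$.

\paragraph{Part (ii), the bound.}
Let $p$ be feasible and satisfy \eqref{eq:ic}. Put $W_t=\sum_{j\le\min\{t,N\}}2^{j-t}p_t(b_j)$, so that
\[
V(p)=\beta2^{-N}\sum_{t=0}^{N+1}W_t .
\]
Some type is matched with probability at most $Q\le3\beta$, and so has expected utility at most $3\beta$. It values every school at $1/4$ or more and envies nobody. So every type is matched with probability at most $12\beta$. In particular, $W_{N+1}\le6\beta$.

Add the constraints $u_{t+1}\cdot p_{t+1}\ge u_{t+1}\cdot p_t$ for $t=0,\dots,N$, and the constraint $u_0\cdot p_0\ge u_0\cdot p_{N+1}$. Any two types' utilities for a given school differ by at most $\theta$, so we obtain
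\begin{equation}\label{eq:cycle}
\sum_{t=0}^N(u_{t+1}-u_t)\cdot p_t\le(u_{N+1}-u_0)\cdot p_{N+1}\le12\beta\theta .
\end{equation}
The vector $u_{t+1}-u_t$ equals $\theta2^{j-t}/4$ at $b_j$ for $j\le t$. It is nonnegative at $a$ and at the other $b_j$, and it is at least $-\theta$ at the fillers. Since $\eta_t\ge\eta_{N+1}$, type $t$ attends a filler with probability at most $\beta/(N+1)$. Hence
\[
(u_{t+1}-u_t)\cdot p_t\ge\theta\Bigl(\frac{W_t}4-\frac{\beta}{N+1}\Bigr).
\]
With \eqref{eq:cycle}, this gives $\sum_{t\le N}W_t\le52\beta$. We conclude that
\[
0\le V(p^*)\le V^{IC}\le58\beta^22^{-N}=\frac{116\,\kappa_0}{N}\,V^{FB}.
\]
As $N\to\infty$, we have $\Delta/V^{FB}\to1$, $\Delta\to0$, and $\log_2(4/\Delta)/N\to1$. The stated inequality follows for all large $N$. \qed

\subsection{Proof of Proposition~\ref{prop:lottery}}\label{app:lottery}

\begin{proof}
Under MTB with $Q<1$, every subset of $S$ occurs as $E$ with positive probability. Change this distribution by adding $\epsilon$ to the probability of each two-element set and subtracting $\epsilon(n-\bar r_j)$ from that of each singleton $\{j\}$. Since $\sum_j(n-\bar r_j)=\binom n2$, for small $\epsilon>0$ the result is a probability distribution $\nu$ with full support.

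Type $t$ chooses $j$ from exactly $n-r_t(j)$ two-element sets. So choice from a set drawn from $\nu$ gives the assignment $p$ in the statement. It fills every school, because $\sum_t\eta_t(\bar r_j-r_t(j))=0$.

Let $c'_j=\nu(j\notin E)\in(0,1)$. To generate $\omega$, first draw $E$ from $\nu$. Then draw the coordinates independently, with $\omega_j$ uniform on $[c'_j,1]$ if $j\in E$ and uniform on $[0,c'_j)$ otherwise. The distribution of $\omega$ has uniform marginals and a positive density, so it is a tie-breaking rule. The cutoffs $c'$ clear the market and induce $p$.

The DA cutoffs $c''$ for this rule satisfy $c''\le c'$. Both vectors leave a mass $1-Q$ unmatched, so the boxes $\prod_j[0,c''_j)$ and $\prod_j[0,c'_j)$ have the same probability. Since the density is positive, $c''=c'$.

For rank-monotone payoffs,
\[
V(p)-V(p^*)=\frac\epsilon2\sum_{j\in S}\sum_{t,s\in\R}\eta_t\eta_s\bigl(v_t(j)-v_s(j)\bigr)\bigl(r_s(j)-r_t(j)\bigr).
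\]
Each term is nonnegative, and it is positive whenever $v_t(j)\ne v_s(j)$.
\end{proof}

\end{document}
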